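# Short Proofs for Computations on Indecisive and Uncertain Points

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the deterministic results of Jørgensen, Löffler and Phillips on points with random locations. Their main theorem is a contrast: when each point has finitely many possible locations, the distribution of an LP-type measure can be computed exactly in polynomial time, while that of the planar diameter is #P-hard. We give (1) a compact form of their counting argument for LP-type measures; (2) a one-step proof of the hardness, which rests on an identity in two Boolean variables; and (3) a proof of their approximation results for normally distributed points that uses convexity in place of range spaces. The last lowers the time for the smallest enclosing disk from $\tilde O(n^{46}/\varepsilon^{23})$ to $O(n^{12}/\varepsilon^{8})$ and extends to every fixed dimension.

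## 1 Introduction

Suppose that each of $n$ sensors reports several candidate positions, and we ask how large a disk is needed to cover the sensors. The answer is a random variable, and there are exponentially many ways to choose the positions. Jørgensen, Löffler and Phillips [JLP12] showed that its distribution can still be computed in polynomial time, but that the same question about the diameter is #P-hard. This paper gives short proofs of these facts.

### 1.1 The Input: Two Models of Location

- An *indecisive point* chooses among $k$ locations. Fleischer and Xu [FX10] proved that finding the choice of smallest diameter is NP-hard in the plane. For points with fixed locations and random existence, Xue, Li and Janardan [XLJ17] proved the expected diameter #P-hard when the dimension is unbounded. The planar counting result is due to [JLP12], and we know of no later simplification of its proof.

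- An *uncertain point* may have a continuous distribution, such as a normal one. Deterministic approximations in this model were studied by Löffler and Phillips [LP08] and in [JLP12]. The latter replaces each distribution by an $\varepsilon$-sample for a range space that depends on the measure.

### 1.2 The Output: Exact and Approximate Distributions

For indecisive points we want the sorted list of values that a measure can take, with their probabilities. For normal points we want an *$\varepsilon$-quantization*: a short list of numbers whose cumulative distribution is within $\varepsilon$ of the true one everywhere.

### 1.3 Contributions

The source has several headline results. We take as its main theorem the contrast that it draws as its first conclusion [JLP12, Theorems 4.2 and 4.6], and we prove both halves with the same hypotheses and bounds.

The algorithmic half (Theorem 3.2) was already short. Our proof uses the source's idea of counting by bases, and we claim no new idea there. The underlying partition is also familiar from the theory of LP-type problems [MS07, BG09].

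The simplification is in the hardness half (Theorem 3.4). The original proof rewrites a formula so that its literals occur boundedly often, shows that a conflict graph consists of paths, and embeds those paths on a circle using dummy points and trigonometry. We need none of these steps. We place the given formula directly at rational points of a circle, and every satisfying assignment is counted the same number of times. Both [JLP12] and, as we recall it, the reduction in [FX10] encode conflicts by opposite points of a circle. Our addition is the clause gadget that makes the count exact.

We then simplify the source's second conclusion, deterministic approximation for normal points [JLP12, Corollaries 5.2 and 5.3]. Its proof needs VC-dimension bounds, a decomposition of ranges into wedges, and deterministic $\varepsilon$-sample constructions. One lemma about intervals replaces all three. We do not revisit the randomized algorithms of [JLP12].

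## 2 Preliminaries

### 2.1 Problem Statement

Let $P_1,\dots,P_n$ be independent indecisive points. Each $P_i$ is a set of $k$ labelled locations, with probabilities $w(p)$ summing to $1$. Locations with different labels may coincide. A *support* contains exactly one location from each $P_i$, and a *partial support* contains at most one. We want the distribution of $f(Q)$ for a random support $Q$.

Running times refer to the real RAM. As in [JLP12, Section 4.1], arithmetic on probabilities has unit cost. The hardness reduction uses only rationals of polynomial length.

**LP-type measures.** A function $f$ from sets of locations to $\mathbb R\cup\{-\infty\}$ is *LP-type* [SW92] if the following hold for all $A\subseteq A'$ and every location $p$.

- *Monotonicity:* $f(A)\le f(A')$.
- *Locality:* if $f(A')=f(A)=f(A\cup\{p\})$, then $f(A'\cup\{p\})=f(A')$.

A *basis of $A$* is an inclusion-minimal subset of $A$ with the same value. The *combinatorial dimension* $\beta$ is the largest size of a basis. As in the source's algorithm, $\beta$ is constant and $f$ can be evaluated in constant time on sets of at most $\beta+1$ locations.

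We also keep the source's standing assumption of *general position*, in the form that its count requires: every support has only one basis. For abstract LP-type problems this cannot always be arranged without increasing $\beta$ [MS07]. For enclosing balls it can be dropped (Appendix A).

### 2.2 Quantizations

A multiset $R$ is a *$\delta$-quantization* of a real random variable $Z$ if a uniformly random $Y\in R$ satisfies $|\Pr[Y\le r]-\Pr[Z\le r]|\le\delta$ for all $r$.

Let $G(u)=\min\{r:\Pr[Z\le r]\ge u\}$. Then $G(u)\le r$ exactly when $u\le\Pr[Z\le r]$. So if $(j-1)/t<u_j<j/t$ for each $j$, the numbers $G(u_1),\dots,G(u_t)$ form a $(1/t)$-quantization. We call replacing $Z$ by a uniform choice among them *rounding $Z$ to $t$ values*.

A finite distribution is rounded by sorting. The standard normal is rounded in $t\log^{O(1)}t$ time by a Riemann sum with step $\Theta(1/t)$ over $|x|\le O(\log t)$.

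## 3 Exact Computations on Indecisive Points

### 3.1 A Polynomial Time Algorithm

Let $B$ be a partial support that is a basis. Define its *cell* to be $C(B)=C_1\times\dots\times C_n$, where
$$
C_i=\begin{cases} B\cap P_i & \text{if } B \text{ meets } P_i,\\ \{p\in P_i: f(B\cup\{p\})=f(B)\} & \text{otherwise.}\end{cases}
$$

**Lemma 3.1.** *A support $Q$ has $B$ as a basis if and only if $Q\in C(B)$.*

*Proof.* If $B$ is a basis of $Q$, then $f(B)\le f(B\cup\{q\})\le f(Q)=f(B)$ for every $q\in Q$, so $Q\in C(B)$. Conversely, if $Q\in C(B)$, add the points of $Q\setminus B$ to $B$ one at a time. By locality the value never changes. ∎

In general position the cells therefore partition the supports. On $C(B)$ the measure equals $f(B)$, and by independence
$$
\Pr[Q\in C(B)]=\prod_{i=1}^n\ \sum_{p\in C_i}w(p).
$$

Enumerate the $O((nk)^\beta)$ partial supports of size at most $\beta$, and keep those whose value drops when any one element is removed. These are the bases. Compute each cell and its probability in $O(nk)$ time, and sort by value. If the weights are one-word integers over a common denominator, each probability occupies $O(n)$ words. This proves the first half of the main theorem.

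**Theorem 3.2.** *Given $n$ indecisive points with $k$ locations each, in general position for an LP-type measure $f$ of combinatorial dimension $\beta$, the exact distribution of $f$ can be computed in $O((nk)^{\beta+1})$ time. It has size $O(n(nk)^\beta)$.*

### 3.2 Hardness of the Diameter

**Problem 3.3** (PLANAR-DIAM). *Given $n$ indecisive points in the plane and a number $r$, count the supports of diameter at most $r$.*

We reduce from #2SAT, the problem of counting the satisfying assignments of a conjunction of two-literal clauses. It is #P-complete [Val79]. The reduction uses the following identity for $a,b\in\{0,1\}$:
$$
(a+b)(2-a)(2-b)=\begin{cases}0&\text{if } a=b=0,\\ 2&\text{otherwise.}\end{cases}\tag{1}
$$

**Theorem 3.4.** *PLANAR-DIAM is #P-hard, even for $k=2$.*

*Proof.* Take a formula with variables $x_1,\dots,x_s$ and $m$ clauses. Let $o$ be the origin, and give the literals distinct sites on the unit circle:
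$$
z(x_v)=\Big(\frac{1-v^2}{1+v^2},\ \frac{2v}{1+v^2}\Big),\qquad z(\neg x_v)=-z(x_v).
$$
Opposite literals are at distance $2$. All other pairs among these sites and $o$ are closer. Let $4-4\gamma$ be the largest squared distance below $4$, so that the other distances are at most $2-\gamma$, and put $r=2-\gamma/2$. A set of sites then has diameter at most $r$ exactly when it contains no two opposite literals.

For each variable $x$, create the indecisive point $\{z(x),z(\neg x)\}$. For each clause $a\vee b$, create the three indecisive points
$$
\{z(a),z(b)\},\qquad \{z(\neg a),o\},\qquad \{z(\neg b),o\}.
$$

Placing the variable points amounts to choosing a truth assignment, in which the occupied literals are true. Fix such a placement. The diameter is at most $r$ if and only if every clause point goes to $o$ or to a true literal. Identifying literals with their truth values, the three points of $a\vee b$ have $a+b$, $2-a$ and $2-b$ such choices.

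By (1), a satisfying assignment extends to exactly $2^m$ supports of diameter at most $r$, and any other assignment extends to none. Dividing the count by $2^m$ solves #2SAT. ∎

Shared locations are inessential, since moving each location by less than $\gamma/4$ changes no comparison with $r$. To make all $2n$ locations distinct, move each in turn to a free position among its $2n$ horizontal shifts by $j\gamma/(8n)$, $0\le j<2n$.

## 4 Approximate Computations on Uncertain Points

Now let the $i$th point be $c_i+A_iZ_i$, where the $Z_i$ are independent standard normal vectors in $\mathbb R^d$ and $d$ is fixed. Taking $A_i$ lower triangular still allows every covariance matrix. Let $0<\varepsilon<1$.

**General approach.** The proof of [JLP12, Theorem 5.1] discretizes one point at a time, and so must control complicated regions of $\mathbb R^d$. We discretize one coordinate at a time, and the regions become intervals. Coordinatewise discretization is a standard device; see, for example, [GOWZ10, Section 9].

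**Lemma 4.1.** *Let $g:\mathbb R^N\to\mathbb R$ be convex, and let $X$ have independent coordinates. Rounding each coordinate independently to $t$ values changes $\Pr[g(X)\le r]$ by at most $2N/t$, for every $r$.*

*Proof.* Round the coordinates one at a time. With the other coordinates fixed, the condition $g\le r$ confines the current one to an interval. Rounding changes the probability of an interval by at most $2/t$. Average over the other coordinates and add the $N$ errors. ∎

**Smallest enclosing ball.** The radius is a convex function of $(q_1,\dots,q_n)$. Indeed, if two balls enclose two tuples, then a convex combination of their centers and radii gives a ball enclosing the same combination of the tuples. Hence the radius is also convex in the $dn$ coordinates of $Z_1,\dots,Z_n$.

Round these coordinates to $t=\lceil 4dn/\varepsilon\rceil$ values, with error at most $\varepsilon/2$. The points are now indecisive, with $k=t^d$. Compute their exact distribution in $O((nt^d)^{d+2})$ time by the algorithm of Section 3.1, with ties broken as in Lemma A.1. Finally, round the result to $\lceil2/\varepsilon\rceil$ values.

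**Theorem 4.2.** *For $n$ independent normal points in $\mathbb R^d$, an $\varepsilon$-quantization of size $O(1/\varepsilon)$ for the radius of the smallest enclosing ball can be computed deterministically in $O((n^{d+1}/\varepsilon^d)^{d+2})$ time. In the plane this is $O(n^{12}/\varepsilon^8)$.*

The planar bound of [JLP12, Corollary 5.3] is $O((n^{46}/\varepsilon^{23})\log^{11}(n/\varepsilon))$. Appendix B of that paper also quotes $\tilde O(n^{56/3}/\varepsilon^{22/3})$ using range counting, which is larger than our bound in $n$ and slightly smaller in $1/\varepsilon$. It leaves higher dimensions open.

**Perimeter of the bounding box.** In the plane, the perimeter of the axis-aligned bounding box is
$$
2(\max x_i-\min x_i)+2(\max y_i-\min y_i),
$$
which is convex. Round the $2n$ coordinates of the $Z_i$ to $t=\lceil12n/\varepsilon\rceil$ values, with error at most $4n/t$. Since $A_i$ is lower triangular, $x_i$ depends only on the first coordinate of $Z_i$, and so has $t$ labelled values.

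On a line, width is twice the enclosing radius. Lemma A.1 with $d=1$ therefore splits the choices of the $x_i$ into $O((nt)^2)$ product sets, each of constant horizontal width.

Condition on one nonempty product set. The $y_i$ remain independent, and each has at most $t^2$ values. Round them to $t$ values, with error at most $2n/t$, and apply Lemma A.1 again. In $O((nt)^3)$ time this gives the distribution of the vertical width, and hence of the perimeter.

Mix these conditional distributions according to the probabilities of the product sets. The total error is at most $6n/t\le\varepsilon/2$. Sorting the $O((nt)^4)$ values and rounding to $\lceil2/\varepsilon\rceil$ values finishes the construction in $O((nt)^5)$ total time.

**Theorem 4.3.** *For $n$ independent normal points in the plane, an $\varepsilon$-quantization of size $O(1/\varepsilon)$ for the perimeter of the axis-aligned bounding box can be computed deterministically in $O(n^{10}/\varepsilon^5)$ time.*

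This removes a factor $\log^{40}(n/\varepsilon)$ from [JLP12, Corollary 5.2].

## 5 Conclusions

The deterministic results treated here rest on three facts. The supports with a given basis form a product set. Three two-way choices count a clause exactly, by (1). A convex set meets every coordinate line in an interval.

Like the source, we assume general position for abstract LP-type measures. We do not know whether Theorem 3.2 holds without it.

## A Breaking Ties

Rounded points need not be in general position, so Section 4 requires the following routine use of symbolic perturbation [EM90]. The main theorem does not depend on it.

Let $f$ be the radius of the smallest enclosing ball in $\mathbb R^d$, with $f(\emptyset)=-\infty$. We use three standard facts [Wel91, Gär99]:

- The smallest enclosing ball is unique.
- The function $f$ is LP-type.
- A nonempty basis $B$ is affinely independent, and its ball is bounded by the smallest sphere $S(B)$ through $B$. In particular, $\beta\le d+1$.

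**Lemma A.1.** *For any $n$ indecisive points in $\mathbb R^d$ with $k$ locations each, the supports can be partitioned into $O((nk)^{d+1})$ product sets on which $f$ is constant. The sets, their values and their probabilities can be computed in $O((nk)^{d+2})$ time.*

*Proof.* The value $f(A)$ is the least radius of a sphere $S(B)$ that encloses $A$, over affinely independent $B\subseteq A$. By Cramer's rule, the center and squared radius of $S(B)$ are rational functions of the coordinates. So the tests that build the cells in Section 3.1 are decided by the signs of a fixed finite list of nonzero polynomials. Each is evaluated on a partial support of size at most $d+2$.

Include in this list the polynomials that test whether a further point lies on $S(B)$. If a support had two bases $B\ne B'$, they would have the same ball, and a point of $B'\setminus B$ would lie on $S(B)$. Thus general position holds whenever no listed polynomial vanishes.

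Let the integer $D$ exceed all the degrees, and add $\eta^{D^{di+j}}$ to coordinate $j$ of every location of $P_i$. The coordinates of a partial support receive different shifts, and distinct monomials in these shifts are distinct powers of $\eta$. Each listed polynomial therefore becomes a nonzero polynomial in $\eta$ with $O(1)$ terms. For small $\eta>0$ it has the sign of its lowest term. We find that term in constant time by comparing exponent vectors lexicographically.

We can thus run the algorithm of Section 3.1 on the perturbed input, obtaining the same cells for all small $\eta>0$. For $Q$ in the cell of $B$, the perturbed radii of $Q$ and $B$ agree. The radius is continuous, so letting $\eta\to0$ gives $f(Q)=f(B)$ for the original locations. ∎
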